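# Closed-form light waves in the helical phase of chiral nematic liquid crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

In the helical phase of a chiral nematic, Maxwell's equations reduce to a generalised Mathieu equation. We determine all of its closed-form (Liouvillian) solutions, for every frequency, every oblique direction and arbitrary uniaxial permittivity and permeability. The general solution is never of closed form, but some particular solutions are, and we list them all. They include infinitely many trigonometric polynomials in every non-magnetic helix of negative birefringence. Generically the differential Galois group is $Sp(4,\mathbb C)$, so Mathieu, Bessel and Heun functions do not suffice either. We also find the analogue of Ince's theorem for non-magnetic media. Off the axis, no two photonic bands touch if the birefringence is negative. If it is positive, infinitely many gaps close, always on the light cone of the ordinary wave.

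## 1 Introduction

Few problems of wave propagation in an inhomogeneous medium can be solved exactly, and those that can usually owe this to a symmetry. A standard example is light travelling along the axis of a cholesteric helix, where a rotating frame makes the coefficients constant [1]. Gibbons and Warnick [2] identified the full symmetry of the helix as the Bianchi $VII_0$ group. They used it to reduce Maxwell's equations, in any direction and with independent permittivity and permeability, to a four-component generalised Mathieu equation, whose analysis they left open.

Oblique propagation has been studied by numerical and Fourier methods [3, 4, 5], by an analytic characteristic equation giving a chart of the stop bands [6], and by perturbative and short-wave approximations [7, 8]. It is widely believed that there is no exact solution; see for instance [8]. We know of no proof of this, and of no classification of the exceptions. In this article we give both, for the whole class of media treated in [2]. The tool is a second Lie group attached to the problem, its differential Galois group.

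In section 2 we set up the equations, construct the exceptional solutions and state our results. Section 3 collects the Galois theory that we need. Section 4 deals with media that are both electrically and magnetically anisotropic, and section 5 with non-magnetic media. In section 6 we turn to band crossings. One step of the classification requires an oscillation argument, which is given in an appendix.

## 2 Maxwell's equations in the helical phase

The director is $\mathbf n=(\cos pz,\sin pz,0)$, and
$$\varepsilon=\varepsilon_\perp(1+\delta\,\mathbf n\mathbf n^T),\qquad \mu=\mu_\perp(1+\gamma\,\mathbf n\mathbf n^T),\qquad \delta,\gamma>-1 .$$
We choose units with $p=\varepsilon_\perp=\mu_\perp=1$. By the screw symmetry we may take the fields proportional to $e^{i(kx-\omega t)}$. Throughout, $\omega>0$, $k>0$ and $(\delta,\gamma)\ne(0,0)$. We put
$$\sigma=k^2/\omega^2,\qquad q^2=\omega^2-k^2,\qquad w=e^{iz},$$
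with $q\ge0$ when $q$ is real.

From now on vectors have two components. The dot product is bilinear, $a\times b=a_1b_2-a_2b_1$, and $J$ is the rotation by $\pi/2$. Let $E=(E_x,E_y)$, $h=i(H_x,H_y)$ and $n=(\cos z,\sin z)$. The axial components of the curl equations give $H_z=kE_y/\omega$ and $E_z=-kH_y/\omega$. The remaining components become
$$JE'=\omega M_\gamma h,\qquad Jh'=\omega M_\delta E,\qquad M_\delta=\mathrm{diag}(1,1-\sigma)+\delta\,nn^T. \tag{1}$$
This is the generalised Mathieu equation of [2], written in a fixed frame. It is symmetric under $(E,\delta)\leftrightarrow(h,\gamma)$. Since the $M$'s are symmetric matrices, it conserves the symplectic form $\Omega=E\cdot J\tilde h-\tilde E\cdot Jh$.

### 2.1 The Fourier recurrence

Let $\gamma=0$ and $q\neq0$. Eliminating $h$ and setting $u=(E_1/q,E_2/\omega)$ gives
$$u''+q^2u+\delta\,v\,(v\cdot u)=0,\qquad v=(q\cos z,\ \omega\sin z), \tag{2}$$
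and $\Omega$ is proportional to $u\cdot\tilde u'-u'\cdot\tilde u$. Write $v=v_+w+v_-w^{-1}$. The vectors $v_\pm=\frac12(q,\mp i\omega)$ are independent, with
$$v_\pm\cdot v_\pm=-\tfrac14k^2,\qquad v_+\cdot v_-=\tfrac14(q^2+\omega^2).$$

Suppose that $u=\sum u_mw^m$, with $m$ running through one class modulo 2, and let $\phi=v\cdot u=\sum\phi_mw^m$. Then (2) reads
$$(m^2-q^2)u_m=\delta(v_+\phi_{m-1}+v_-\phi_{m+1}),\qquad \phi_m=v_+\cdot u_{m-1}+v_-\cdot u_{m+1}. \tag{3}$$
With $g_m=(m^2-q^2)^{-1}$, elimination of $u$ gives $\phi=\delta\mathcal J\phi$, where
$$(\mathcal J\phi)_m=\tfrac14(q^2+\omega^2)(g_{m-1}+g_{m+1})\phi_m-\tfrac14k^2(g_{m-1}\phi_{m-2}+g_{m+1}\phi_{m+2}). \tag{4}$$
Recurrences of this kind underlie [4, 5, 6]. For real $q$ and $m$,
$$\langle\phi,\mathcal J\phi\rangle=\sum_m g_m\,|(v\phi)_m|^2. \tag{5}$$

If a resonant index $m=\pm q$ occurs, the first equation in (3) forces $\phi_{m-1}=\phi_{m+1}=0$. The second then determines $u_m$ from its neighbours. The recurrence therefore breaks at a resonance into independent blocks. The only exception is $q=1$, where the two resonances share the condition $\phi_0=0$ and there is one additional solution, $u=Jv$. The off-diagonal entries in (4) are non-zero, so a solution on a block is fixed by its value at an end, and the eigenvalues of each block are simple.

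### 2.2 Finite Fourier sums

Suppose the sum for $u$ is finite, with highest index $M$. Equation (3) at $M+2$ gives $\phi_{M+1}=v_+\cdot u_M=0$. Dotting (3) at $M$ with $v_+$ then gives $\phi_{M-1}=0$, and hence $M^2=q^2$. In the same way the lowest index $M'$ satisfies $v_-\cdot u_{M'}=0$ and $M'^2=q^2$. The two indices are distinct because $v_\pm$ are independent. Thus $q$ is a positive integer $N$, and $\phi$ is supported on the block
$$m=-(N-3),\,-(N-5),\,\dots,\,N-3 .$$
For $N=1$ we obtain just $u=Jv$, that is $E\propto(-\sin z,\cos z)$. For $N=2$ there is no solution. For $N\ge3$, let $\mathcal J_N$ be the $(N-2)\times(N-2)$ matrix (4) on this block. There is a solution, unique up to scale, exactly when $1/\delta$ is an eigenvalue of $\mathcal J_N$. For example,
$$q=3,\qquad \delta=-\frac{16}{18+k^2},\qquad E=\bigl(18\cos z+k^2\cos3z,\ \ 2\omega^2\sin z+k^2\sin3z\bigr).$$

All these solutions are physical. On the block we have $g_m\le-N^{-2}$, and $|v|^2=N^2+k^2\sin^2z$. By (5), the eigenvalues of $\mathcal J_N$ are less than $-1$, so they give $N-2$ values of $\delta$ in $(-1,0)$. They also tend to $-\infty$ as $k\to\infty$. For odd $N$ and $k=0$, the trial function $\phi=1$ shows that the largest eigenvalue is at least $-N^2/(N^2-1)$. By continuity, **every** $\delta\in(-1,0)$ has such a solution, at a suitable $k$, for all large odd $N$.

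### 2.3 Statement of the results

A function is *Liouvillian* if it can be built from $F=\mathbb C(e^{2iz})$ by finitely many algebraic operations, integrations and exponentiations. This is the usual meaning of closed form. We write $R(\alpha)=e^{\alpha J}$.

**Theorem 1.** *System (1) has a non-zero Liouvillian solution in the following cases and in no others.*

*(a) $\gamma=0$, and either $q=0$, or $q=1$, or $q=N\ge3$ is an integer and $1/\delta$ is an eigenvalue of $\mathcal J_N$. The Liouvillian solutions are then the multiples of one trigonometric polynomial.*

*(b) $\delta=0$, and the same holds with $\gamma$ in place of $\delta$.*

*(c) $\delta=\gamma$, $k^2=|\delta|\omega^2$ and $2\omega\min(1,1+\delta)=1$. The Liouvillian solutions then have $h=-E$ and are spanned by*
$$E=R(\tfrac z2)\binom{1}{\pm1}e^{\pm\omega\delta\sin z}\quad(\delta>0),\qquad E=R(\tfrac z2)\binom{e^{\omega\delta\cos z}}{0},\ \ R(\tfrac z2)\binom{0}{e^{-\omega\delta\cos z}}\quad(\delta<0). \tag{6}$$

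*In particular, the general solution is never Liouvillian.*

The modes at $q=0$ and $q=1$ are ordinary waves with $E$ everywhere normal to the director, and we claim no novelty for them. We have not seen the others elsewhere.

**Theorem 2.** *Let $\delta\neq\gamma$, and exclude cases (a) and (b). If $\delta\gamma=0$, suppose also that $2q$ is not an odd integer. Then the differential Galois group of (1) is $Sp(4,\mathbb C)$. No non-zero solution can be reached from $F$ by successively adjoining algebraic functions and solutions of linear differential equations of order at most three.*

**Theorem 3.** *Let $\gamma=0$ and $\kappa\in\mathbb R$. Let $d$ be the dimension of the space of solutions of (1) which are multiplied by $e^{i\pi\kappa}$ under $z\to z+\pi$. Then $d\le1$ unless $\delta>0$, $q$ is real and $\kappa\equiv\pm q \pmod 2$. For each $\delta>0$ and each integer $N\ge1$, there are infinitely many $k$ for which, at $q=\kappa=N$, one has $d=2$ (or $d=3$ if $N=1$).*

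## 3 Differential Galois groups

Let $V$ be the solution space of (1). The components of the solutions generate a differential field $K$ over $F$. The differential automorphisms of $K$ fixing $F$ form an algebraic group $G\subset Sp(V)$, with identity component $G^0$. We use four standard facts, for which see chapters 1–3 and 8 of [9].

**(i)** The fixed field of $G$ is $F$, and that of $G^0$ consists of the elements algebraic over $F$. These are single-valued in $z$, so they can branch only at $w=0,\infty$ and form a field $\mathbb C(w^{2/r})$. A change of frame algebraic over $F$ does not alter $G^0$.

**(ii)** The Liouvillian solutions form a $G$-invariant subspace $L$. An invariant subspace lies in $L$ exactly when $G^0$ acts on it through a solvable group. In that case $G^0$ preserves a line in it.

**(iii)** A $G$-invariant line, in $V$ or in any tensor space built from $V$, is spanned by a solution $yY$, with $y'/y$ and the components of $Y$ in $F$. We may take $Y$ to be a Laurent polynomial in $w^2$ with no zero in $\mathbb C^*$. Solutions have neither zeros nor poles, so $y=w^\rho e^{P}$ with $P$ a Laurent polynomial in $w^2$. The same holds for $G^0$, with $w^{2/r}$ in place of $w^2$.

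**(iv)** $V$ may be identified with the space of formal solutions at $w=\infty$. Then $G^0$ contains the *exponential torus* $\mathbb T$, which rescales their exponential factors, and $G$ contains the *formal monodromy* $\tau:w\mapsto e^{i\pi}w$. By (i), $\tau$ generates $G/G^0$.

The following lemma reduces part of our problem to matrix algebra. That constant semi-invariants determine the Galois Lie algebra is the principle of [10], and leading-term arguments of a similar kind appear in [11]. Put $\theta=w\,d/dw$.

**Lemma.** *Consider $\theta\Psi=(D+w\Lambda_++w^{-1}\Lambda_-)\Psi$, with constant matrices $D,\Lambda_\pm$. Suppose that each of $\Lambda_\pm$ has simple spectrum, and that $D$ has zero diagonal in an eigenbasis of each. Identify solutions with their values at $w=1$. Then the Lie algebra of the Galois group over $\mathbb C(w)$ contains $D$ and $\Lambda_\pm$.*

*Proof.* By Chevalley's theorem the group is the stabiliser of a line in some tensor space. As in (iii), this line is represented by $Y=\sum_{j=M'}^{M}Y_jw^j$ with $Y_M,Y_{M'}\ne0$ and
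$$(D+w\Lambda_++w^{-1}\Lambda_--\theta)Y=(r_+w+r_0+r_-w^{-1})Y .$$
The two highest powers of $w$ give
$$\Lambda_+Y_M=r_+Y_M,\qquad (D-M-r_0)Y_M+(\Lambda_+-r_+)Y_{M-1}=0.$$
By hypothesis $D$ is a sum of eigenvectors of $\mathrm{ad}\,\Lambda_+$ with non-zero eigenvalues. It therefore maps each eigenspace of $\Lambda_+$ in the tensor space into the sum of the others. Projecting the second equation onto the $r_+$ eigenspace gives $M=-r_0$. The two lowest powers give $M'=-r_0$ in the same way. Hence $Y=Y_Mw^M$, and the line $\mathbb CY_M$ is preserved by $D$ and $\Lambda_\pm$. ∎

## 4 Media with electric and magnetic anisotropy

Here $\delta\gamma\ne0$. The left-invariant frame of [2] turns with the director. We use a frame which turns half as fast:
$$E=R(\tfrac z2)(a_+e+a_-\bar e),\qquad h=R(\tfrac z2)(b_+e+b_-\bar e),\qquad e=(1,-i).$$
Let $Z(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\ \sin\alpha&-\cos\alpha\end{pmatrix}$ and $s_\delta=1+\frac12(\delta-\sigma)$. Then
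$$R(-\tfrac z2)M_\delta R(\tfrac z2)=s_\delta+\tfrac\delta2Z(z)+\tfrac\sigma2Z(-z),\qquad Je=ie,\qquad Z(\alpha)e=e^{-i\alpha}\bar e .$$
For $\Psi=(a_+,b_-,b_+,a_-)$, system (1) takes the form in the Lemma, with
$$\Lambda_+=A(\gamma,\sigma)\oplus A(\delta,\sigma),\qquad \Lambda_-=A(\sigma,\delta)\oplus A(\sigma,\gamma),\qquad D=-\tfrac12\Pi+D_1 .$$
Here $S=\mathrm{diag}(1,-1)$, $\Pi=S\oplus S$, and
$$A(\alpha,\beta)=\frac\omega2\begin{pmatrix}0&-\alpha\\ \beta&0\end{pmatrix},\qquad D_1=\omega\begin{pmatrix}0&\mathrm{diag}(-s_\gamma,s_\delta)\\ \mathrm{diag}(-s_\delta,s_\gamma)&0\end{pmatrix}.$$

### 4.1 Unmatched media

Let $\delta\ne\gamma$. Each of $\Lambda_\pm$ has the distinct eigenvalues $\pm\frac i2k\sqrt\delta$ and $\pm\frac i2k\sqrt\gamma$. The matrix $\Pi$ anticommutes with $\Lambda_\pm$, and $D_1$ interchanges the two blocks. So $D$ has zero diagonal in either eigenbasis, and the Lemma applies.

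Let $\mathfrak h\subset\mathfrak{sp}_4$ be the Lie algebra generated by $D$ and $\Lambda_\pm$, and let $\mathfrak s=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ be the block diagonal subalgebra. We claim that $\mathfrak h\supset\mathfrak s$. We have
$$[\Lambda_+,\Lambda_-]=\tfrac14\omega^2(\sigma^2-\gamma\delta)\,\Pi .$$

If $\sigma^2\ne\gamma\delta$, then $\Pi\in\mathfrak h$. Hence $\mathfrak h$ contains the raising and lowering parts of $\Lambda_\pm$ separately. Since $(\gamma,\delta)$ and $(\sigma,\sigma)$ are independent, these generate $\mathfrak s$.

If $\sigma^2=\gamma\delta$, then $\Lambda_\pm$ span a Cartan subalgebra, and $\mathfrak h$ contains every root component of $D$. In the common eigenbasis $\Pi$ is invertible and antidiagonal in each block. All four roots of $\mathfrak s$ therefore occur in $D$, which proves the claim.

Finally, $\mathfrak{sp}_4/\mathfrak s\cong\mathbb C^2\otimes\mathbb C^2$ is an irreducible $\mathfrak s$-module, and $D_1\ne0$ because $s_\delta\neq s_\gamma$. Thus $\mathfrak h=\mathfrak{sp}_4$. It follows that $G=Sp(4,\mathbb C)$ and $L=0$.

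### 4.2 Impedance matched media

If $\delta=\gamma$, the helicities $h=\pm E$ decouple. For $\Psi=(a_+,a_-)$ we have
$$D=-(\tfrac12\pm\omega s_\delta)S,\qquad \Lambda_+=\pm A(\delta,\sigma),\qquad \Lambda_-=\pm A(\sigma,\delta),$$
and the Lemma applies again. The matrices $S$ and $\Lambda_+$ generate $\mathfrak{sl}_2$, and $[\Lambda_+,\Lambda_-]=\frac14\omega^2(\sigma^2-\delta^2)S$. The group is therefore $SL(2,\mathbb C)$, with no Liouvillian solutions, unless both $D=0$ and $\sigma=|\delta|$.

When $\sigma=|\delta|$ we have $s_\delta=\min(1,1+\delta)>0$. So $D=0$ requires the lower sign and the frequency in case (c). In that case $\tilde E=R(-\frac z2)E$ satisfies
$$\tilde E'=\omega\delta\cos z\begin{pmatrix}0&1\\1&0\end{pmatrix}\tilde E\quad(\delta>0),\qquad \tilde E'=-\omega\delta\sin z\;S\tilde E\quad(\delta<0),$$
which integrates to (6).

## 5 Non-magnetic media

Let $\gamma=0$; the case $\delta=0$ follows by symmetry. The matrices $\Lambda_\pm$ are no longer diagonalisable, so we work with (2). We assume $q\ne0$ until section 5.4. The reflections $u(z)\mapsto Su(2z_0-z)$, with $z_0\in\frac\pi2\mathbb Z$, are symmetries of (2). They normalise $G$ and exchange $w=0$ with $w=\infty$.

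### 5.1 Formal solutions

Write $u=\xi v_++\eta Jv_+$ and $c^2=-\delta k^2/4$. Then (2) becomes
$$\theta^2\xi=c^2w^2\xi+O(1)\xi+O(1)\eta,\qquad \theta^2\eta=q^2\eta+O(1)\xi+O(w^{-2})\eta,$$
where the coefficients denoted by $O(\cdot)$ are polynomials in $w^{-2}$. We have
$$\theta^2(e^{cw}w^\rho)=e^{cw}w^\rho\bigl(c^2w^2+c(2\rho+1)w+\rho^2\bigr).$$
Solving order by order gives a formal basis
$$u^e_\pm=e^{\pm cw}w^{-1/2}\bigl(v_++O(w^{-1})\bigr),\qquad u^o_\pm=w^{\pm q}\bigl(Jv_++O(w^{-2})\bigr). \tag{7}$$
For integer $q$, the solution $u^o_+$ may also contain a multiple of $u^o_-\log w$.

The torus $\mathbb T$ acts in this basis as $\mathrm{diag}(\lambda,\lambda^{-1},1,1)$. The extraordinary plane $\langle u^e_\pm\rangle$ and the ordinary plane $\langle u^o_\pm\rangle$ are therefore orthogonal for $\Omega$, and each is symplectic. The map $\tau$ interchanges the two extraordinary lines and has eigenvalues $e^{\pm i\pi q}$ on the ordinary plane. Thus
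$$\operatorname{tr}\tau=2\cos\pi q. \tag{8}$$

### 5.2 Invariant subspaces

*There is no invariant plane.* A plane invariant under $\mathbb T$ and $\tau$ is either the ordinary or the extraordinary one, so it is symplectic. If it is $G$-invariant with basis $u,\tilde u$, then $G$ fixes $f=u\times\tilde u$. Hence $f$ is a Laurent polynomial in $w^2$. In both cases (7) shows that $f\to0$ as $w\to\infty$. The same argument for the reflected plane gives $f\to0$ as $w\to0$. So $f=0$.

It follows that $\tilde u=\chi u$ for a non-constant function $\chi$, and (2) gives $\chi''u+2\chi'u'=0$. Thus $u$ has a constant direction $b$. Equation (2) then requires $(v\cdot b)(v\times b)\equiv0$. One factor must vanish identically, which is impossible because the values of $v$ span $\mathbb C^2$.

*The invariant lines are spanned by finite Fourier sums.* In (iii) the exponent $P$ is a Laurent polynomial in $w^2$. Comparison with (7), at $\infty$ and at $0$, shows that it is constant. Invariant lines are therefore exactly those found in section 2.2. There is at most one, and the invariant three-dimensional subspaces are the $\Omega$-complements of invariant lines.

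### 5.3 The Liouvillian solutions

Suppose first that there is no invariant line. Then $V$ is irreducible under $G$, so it is a direct sum of irreducible $G^0$-modules. The weight of $u^e_+$ under $\mathbb T$ is simple, so $u^e_+$ lies in one of these modules, $U$, and generates it.

If $U=V$, then $G^0$ is a connected irreducible subgroup of $Sp(4,\mathbb C)$. It is either the whole group or $SL(2,\mathbb C)$ acting on binary cubics. The latter does not contain $\mathbb T$, so $G=Sp(4,\mathbb C)$.

If $U\ne V$, note that $\tau^2$ preserves the line of $u^e_+$, and hence preserves $U$. So $U+\tau U$ is $G$-invariant, and $V=U\oplus\tau U$ with $\dim U=2$. This forces $\operatorname{tr}\tau=0$, so by (8) $2q$ is an odd integer.

In either case $G^0$ acts irreducibly on a space of dimension at least two and is not solvable. Hence $L\neq V$, and irreducibility gives $L=0$.

Suppose instead that there is an invariant line $\ell$. The invariant subspaces are then $0,\ell,\ell^\perp$ and $V$. We show in the appendix that $G^0$ does not act on $\ell^\perp/\ell$ through a solvable group. Hence $L=\ell$.

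### 5.4 Grazing propagation

When $q=0$, system (1) reads
$$E_1'=0,\qquad E_2''=-\delta\omega^2\sin z\,(n\cdot E),\qquad h_1=-E_2'/\omega,\qquad h_2'=-\omega\bigl(E_1+\delta\cos z\,(n\cdot E)\bigr). \tag{9}$$
One solution is $E=0$, $h=(0,1)$, the plane wave polarised along the axis.

For $E_1=0$, the component $E_2$ obeys Mathieu's equation, which has no non-zero Liouvillian solution. Indeed, its formal solutions are $e^{\pm cw}w^{-1/2}(1+\cdots)$. By (ii) and (iii), a Liouvillian solution would yield a finite sum of powers of $w$ with highest exponent $-\frac12$ and lowest exponent $+\frac12$.

For $E_1=1$, a Liouvillian $E_2$ would thus be unique. It would be fixed by $G$, and so be a Laurent polynomial. Comparing highest and lowest powers in (9) forces it to be constant, and no constant is a solution. This completes the proof of Theorem 1. ∎

We have also proved the first assertion of Theorem 2. The second follows by the method of [12]. Consider a tower of extensions of $F$ of the stated kind. An algebraic step does not change a connected Galois group. A Picard–Vessiot step of order at most three replaces the group by a normal subgroup whose quotient has dimension at most $\dim GL(3)=9$. Every non-trivial quotient of $Sp(4,\mathbb C)$ has dimension ten. The group is therefore still $Sp(4,\mathbb C)$ at the top of the tower, where it would have to fix any solution with components in that field. It fixes no non-zero vector. ∎

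## 6 Band crossings

Ince showed that Mathieu's equation with a non-constant coefficient never has two independent periodic, or two independent antiperiodic, solutions [13]. Its gaps are therefore all open. We now prove Theorem 3, using his argument together with the blocks of section 2.1. Suppose first that $q\ne0$. A Bloch solution is a series (3) with $m\in\kappa+2\mathbb Z$ and rapidly decreasing coefficients.

If $\kappa\not\equiv\pm q$, then $\phi$ determines $u$. For two solutions of $\phi=\delta\mathcal J\phi$, the quantity
$$g_{m+1}(\phi_m\tilde\phi_{m+2}-\phi_{m+2}\tilde\phi_m)$$
is independent of $m$ and tends to zero. The solutions are thus proportional, and $d\le1$.

Otherwise $q>0$, and after a reflection we may take $\kappa=q$. Then $d$ is the number of blocks having the eigenvalue $1/\delta$, increased by one if $q=1$. Here we use that a square-summable eigenvector gives, through (3), a Bloch solution.

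By (5), the block $\mathcal J^+$ on $m\ge q+3$ is positive, so it does not contribute when $\delta<0$. If $q$ is not an integer, there is only one other block. If $q=N$, the others are the mirror image of $\mathcal J^+$ and the negative block $\mathcal J_N$, which is empty for $N\le2$. In all cases $d\le1$ for $\delta<0$.

Now let $\delta>0$ and $q=\kappa=N$. By (5),
$$\mathcal J^+=N^2\mathcal A+(N^2+k^2)\mathcal B,$$
where $\mathcal A$ and $\mathcal B$ are compact, positive definite and independent of $k$. By the min–max principle, each eigenvalue $\lambda_j(k)$ is continuous, strictly increasing and unbounded in $k$. Also $\lambda_j(0)\to0$ as $j\to\infty$. For every large $j$ there is therefore exactly one $k_j>0$ with $\lambda_j(k_j)=1/\delta$. The $k_j$ are distinct because the eigenvalues are simple. At $k=k_j$ both $\mathcal J^+$ and its mirror image contribute, so $d=2$, or $d=3$ if $N=1$.

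It remains to treat $q=0$. If $\kappa\not\equiv0$, then $E_1=0$ and the solution is determined by a Floquet solution of Mathieu's equation. Ince's argument gives $d\le1$. If $\kappa\equiv0$ and $\delta<0$, take a real periodic solution and put $\psi=n\cdot E$. Multiplying the second equation of (9) by $E_2$ and the last by $E_1$, and averaging, we find
$$E_1^2=|\delta|E_1\langle\psi\cos z\rangle,\qquad \omega^{-2}\langle E_2'^2\rangle+|\delta|\langle\psi^2\rangle=E_1^2 .$$
The Cauchy–Schwarz inequality gives $E_1^2\le\sqrt{|\delta|/2}\,E_1^2$. Since $|\delta|<1$, we get $E_1=0$ and then $E_2=0$. Hence $d=1$. ∎

## 7 Conclusion

We have found every closed-form solution of Maxwell's equations for oblique propagation in the helical phase. The axial solution has no oblique counterpart, and generically the equation of [2] cannot be solved even in terms of Mathieu functions. Exact modes nevertheless exist, at the Bragg condition for the ordinary wave and in certain impedance matched media. In a non-magnetic helix, the sign of the birefringence decides whether bands can touch off the axis.

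Two questions are not settled here. When $\delta\gamma=0$ and $2q$ is odd, we have shown that there are no Liouvillian solutions, but we have not determined for which parameters $G$ is smaller than $Sp(4,\mathbb C)$. We have also not extended Theorem 3 to media with both anisotropies.

## A The remaining solutions at a Bragg resonance

Let $q=N\ge1$, and let $\ell$ be spanned by a finite Fourier sum $u_0$. Suppose that $G^0$ acts on $\ell^\perp/\ell$ through a solvable group. We derive a contradiction.

**Two distinguished planes.** The group $G^0$ preserves a line in $\ell^\perp/\ell$, which must be one of the two weight lines of $\mathbb T$. Applying $\tau$, it preserves the other as well. There are thus exactly two $G^0$-invariant planes between $\ell$ and $\ell^\perp$, namely $W_\pm=\langle u_0,u^e_\pm\rangle$. Both are Lagrangian. Translation by $\pi$, the reflections and complex conjugation all normalise $G^0$, so they permute $W_\pm$.

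Let $u,\tilde u$ be a basis of $W_+$, and put $f=u\times\tilde u$. Apply (iii) to $u\wedge\tilde u$ and compare with (7) at both ends. Every $2\times2$ minor formed from $(u,u')$ and $(\tilde u,\tilde u')$ is then $e^P$ times a finite sum of powers of $w$, where $P=cw\pm c/w$. We may write
$$P=a\cos(z-z_0),\qquad z_0\in\{0,\tfrac\pi2\},$$
with $a\neq0$ real or purely imaginary. The leading term of $u_0$ is a multiple of $w^NJv_+$, and $Jv_+\times v_+\ne0$. Together with the reflected statement at $w=0$, this gives
$$f=e^{P}\,w^{-N+1/2}\,Q(w),\qquad Q \text{ a polynomial of degree } 2N-1,\quad Q(0)\ne0. \tag{10}$$

**The constant $a$ is real.** Reflection about $z_0$ fixes $P$, and so fixes $W_+$. Hence $f$ is even or odd about $z_0$. By (10), $f(z+2\pi)=-f(z)$, so $f$ has the opposite parity about $z_0+\pi$. Translation by $\pi$ changes the sign of $P$, so $f(z+\pi)$ is the corresponding determinant for $W_-$. The determinants of the two planes therefore have opposite parities about $z_0$.

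Complex conjugation preserves parity, so it fixes $W_+$. Thus $a$ is real, and we may choose $u,\tilde u$ real.

**The zeros of $f$ are real.** Let $f$ have $\nu$ real zeros in a period $2\pi$, counted with multiplicity. Take $I=[b,b+2\pi l]$, with $f(b)\neq0$ and $l$ a positive integer, and let $X$ be the matrix with columns $u,\tilde u$. Since $W_+$ is Lagrangian, $X^TX'$ is symmetric. If $y=X\chi$, with $\chi$ real analytic on $I$ and zero at its ends, integration by parts gives
$$\int_I\bigl(|y'|^2-N^2|y|^2-\delta(v\cdot y)^2\bigr)\,dz=\int_I|X\chi'|^2\,dz\ \ge0. \tag{11}$$
By the Smith normal form of $X$ at each zero of $f$, requiring $X^{-1}y$ to be analytic on $I$ imposes at most $\nu l$ linear conditions on an analytic $y$.

For $N\ge2$, consider $y=\psi Jv$. Here $\psi$ is a real trigonometric polynomial of period $2\pi l$, with frequencies of modulus less than $N-1$ and with $\psi(b)=0$. These functions form a space of dimension $2l(N-1)-2$. They satisfy $v\cdot y=0$, and their frequencies have modulus less than $N$. By Parseval's identity the left side of (11) is negative definite on this space. Hence $\nu l\ge2l(N-1)-2$ for every $l$, and so $\nu\ge2N-2$. This bound is trivial for $N=1$.

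By (10), $f$ has $2N-1$ complex zeros modulo $2\pi$. The non-real ones occur in conjugate pairs, so there are none.

**The contradiction.** Equation (2) gives
$$(u_1\tilde u_1'-\tilde u_1u_1')'=-\delta\,v_1v_2\,f,\qquad (u_1\tilde u_2'-\tilde u_1u_2'+u_2\tilde u_1'-\tilde u_2u_1')'=\delta\,(v_1^2-v_2^2)\,f .$$
Choose $z_1\in\{z_0,z_0+\pi\}$ so that $P=-|a|\cosh s$ on the vertical line $z=z_1+is$. All the minors decay at both ends of this line. Therefore
$$\int_{-\infty}^{\infty}v_1v_2\,f\,ds=0,\qquad \int_{-\infty}^{\infty}(v_1^2-v_2^2)\,f\,ds=0. \tag{12}$$

On the line, $v_1v_2=\pm\frac i2N\omega\sinh2s$. The function $v_1^2-v_2^2$ equals $N^2\cosh^2s+\omega^2\sinh^2s$ or $-N^2\sinh^2s-\omega^2\cosh^2s$. Moreover $f$ has no zero for $s\ne0$.

If $f$ is even about $z_1$, it is real and of one sign on the line, and the second integral in (12) is non-zero. If $f$ is odd about $z_1$, it is imaginary on the line and changes sign only at $s=0$, and the first integral is non-zero. Both cases contradict (12). ∎
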